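\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Affine Levels of Simple GUTs and String-GUTs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which affine levels are compatible with a simple unified group whose
only chiral fermions are three standard families. In field theory we prove
that the allowed ratios are dense among all positive ratios, so that neither
the weak angle nor the axion--photon anomaly ratio is confined to a discrete
list. In the perturbative heterotic string we prove that only the canonical
ratio $5/3:1:1$ can occur.
\end{abstract}

\noindent Pacs: 11.25.Mj; 12.10.-g; 12.10.Kt

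\section{Strings}

In a four dimensional heterotic string the products $\kappa_i\alpha_i$
coincide at tree level, where $\kappa_1,\kappa_2,\kappa_3$ are the affine
levels of $U(1)_Y$, $SU(2)_L$ and $SU(3)_c$~\cite{gin}. If the Standard
Model (SM) lies in a simple group $G$ realized at level $\kappa$, then
$\kappa_i=\kappa k_i$, with $k_i$ the embedding indices.
P\'erez-Lorenzana and Ponce~\cite{pp} tabulated these indices (their
$c_i^{-1}$) for the Grand Unified Theories (GUTs) known in 1999, and
proposed a search for string-GUTs away from the canonical ratio $5/3:1:1$.
Simple GUTs with non canonical indices and no exotic chiral fermions were
found only recently, by Agrawal, Nee and Reig~\cite{anr}. The smallest is
based on $SU(12)$, and its string realization was left open.

We determine how far the ratios $k_1:k_2:k_3$ can range, both in field
theory (Result 3) and in the heterotic string (Result 4). We begin with
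the restrictions that come from the string.

By a string vacuum we mean a compact unitary $(0,1)$ superconformal theory
with $(c_L,c_R)=(22,9)$, in which $G$ is generated by left moving currents.
Spacetime supersymmetry is not assumed, and other gauge factors may be
present. We use three standard facts.

(i) $SU(N)$ at level $\kappa$ has central charge
$\kappa(N^2-1)/(\kappa+N)\le22$~\cite{dien}. Thus $\kappa\le2$ for $N=12$,
and $\kappa=1$ for $N\ge13$.

(ii) A massless representation has conformal weight $h\le1$~\cite{dien}.
At level one and $N\ge12$, the only complex ones are the defining
representation $V$, its square $\Lambda^2V$, and their conjugates.

(iii) The elliptic genus
$\mathcal Z(\tau,z)={\rm Tr}_R(-1)^{F_R}q^{L_0-22/24}e^{2\pi i z\cdot J_0}$
is holomorphic and receives contributions only from integer $L_0$. Up to
phases, it obeys the modular law of a weight zero Jacobi form whose index is
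the level. Its $L_0=1$ term gives the net chirality of the massless
fermions~\cite{sw}.

The $SU(12)$ model of Ref.~\cite{anr} passes the tests (i) and (ii) at
$\kappa=2$. To exclude it we use (iii), in the spirit of Ref.~\cite{sch}.
Expand $\mathcal Z=\sum_\lambda f_\lambda(\tau)\chi_\lambda(\tau,z)$ in
characters of $SU(12)_2$. The commutant of the currents has central charge
$22-143/7=11/7$. Hence $f_\lambda$ is a series in $q^{h'-22/336}$, with
$h'\ge0$ and $h'+h_\lambda\in\Z$.

Write $\lambda=\omega_i+\omega_j$ with $0\le i\le j\le11$ and
$\omega_0=0$, and put $l=j-i$, $m=i+j-12$. Then
\begin{equation}
h_\lambda=\frac{(\lambda,\lambda+2\rho)}{28}
=3-\frac{7m^2+6l(l+2)}{336}.
\end{equation}
A complex $\lambda$ has $1\le|m|\le11$ and $l\equiv m$ mod 2. The possible
residues mod 336 are
\[
\begin{array}{c|c|c}
 & 7m^2 & 6l(l+2)\\ \hline
m\ {\rm even} & 28,\ 112,\ 252 & 0,\ 48,\ 144,\ 288\\
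m\ {\rm odd} & 7,\ 63,\ 175,\ 231 & 18,\ 42,\ 90,\ 186,\ 210,\ 258
\end{array}
\]
In each row, every sum of two entries has residue at least 25. So
$h'\ge25/336$, and $f_\lambda$ vanishes at the cusp.

The characters transform in a unitary representation of the modular group
which commutes with conjugation~\cite{kp}. Therefore
$\sum_\lambda|f_\lambda-f_{\lambda^*}|^2$ is modular invariant. It is also
subharmonic and tends to zero at the cusp, so it vanishes by the maximum
principle. We have proved:

\head{Result 1.} {\em No string vacuum has massless fermions which are chiral
under $SU(12)$ at level two.}

\section{GUTs}

Let $F$ be one SM family and $\Delta=F-F^*$. We identify representations
with their characters. A {\em simple GUT with $n_f$ families} consists of a
compact simple group $G$, an embedding of the SM, and an anomaly free
representation $R$ which restricts to $n_fF$ plus fermions that admit SM
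invariant masses. In particular
\begin{equation}
R-R^*=n_f\Delta \quad\mbox{on the SM subgroup.}\label{chi}
\end{equation}
At unification such a theory predicts~\cite{anr}
\begin{equation}
\sin^2\theta_W=\frac{k_2}{k_1+k_2},\qquad
\frac{\cal E}{\cal N}=\frac{k_1+k_2}{k_3},
\end{equation}
where ${\cal E}/{\cal N}$ is the anomaly ratio which fixes the coupling of
the QCD axion to photons.

Fonseca~\cite{fon} studied Eq.~(\ref{chi}) by a computer scan and found only
the canonical ratio. Agrawal, Nee and Reig~\cite{anr} found a series of
$SU(8m+4)$ models with ${\cal E}/{\cal N}=2/3$, and classified the
solutions whose fermions have at most two indices. For arbitrary fermions
they found that ${\cal E}/{\cal N}$ must be $8/3$ or $2/3$, unless
$G=SU(N)$ with $N>37$.

The present section overlaps with those works. We need all three indices
for the small groups, with no bound on $R$, and we derive them directly.
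Take $n_f=3$.

Let $x_1,\dots,x_5$ be the eigenvalues of a SM Cartan element in the {\bf 5}
of $SU(5)$~\cite{gg}. Put $e_5=\prod x_i$ and $q_0=\sum x_i^2$. Then
\begin{equation}
\Delta=\pm\prod_{i=1}^5 2\sinh(x_i/2)=\pm e_5\,(1+q_0/24+\dots).
\end{equation}
So $e_5$ and $e_5q_0$ are restrictions of invariant polynomials of $G$.

Only $SU(N)$, $SO(4k+2)$ and $E_6$ have complex representations. For
$k\ge3$, $SO(4k+2)$ has no invariant of degree five. For $SO(10)$ and $E_6$
the only invariants of degrees five and seven are $I_5$ and $I_2I_5$. Hence
$I_2\propto q_0$, which is the canonical ratio.

Now let $G=SU(N)$. The character of $R$ is an integer polynomial in the
exterior powers $\lambda^iV$. Consequently, if the spectrum of a SM element
on $V$ is closed under inversion, $\Delta$ must vanish at that element. We
call this the reality test. On $SU(3)\times SU(2)$ we have
$\Delta=\delta\,(\chi-2)$, with $\delta={\bf3}-{\bf3}^*$ and
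$\chi=w+w^{-1}$ the doublet. Note that $\delta$ vanishes exactly when the
color element has an eigenvalue 1. We may replace $V$ by $V^*$ when
convenient.

Suppose $N\le11$ and some multiplet in $V$ carries both color and isospin.
Then $V-V^*=\pm\delta\,b(\chi)$, where $b$ is $\chi$, $\chi\pm1$ or
$\chi^2-1$. Take the color element $(-1,\omega,-\omega^2)$, with
$\omega=e^{2\pi i/3}$, and a zero $w$ of $b$ of order 3, 4 or 6. On the
$j$th power of this element, $b$ vanishes if $j$ is prime to 6, and
$\delta$ vanishes otherwise. The spectrum is thus closed under inversion
while $\Delta\ne0$, a contradiction.

So color and isospin act on different multiplets. The test also excludes a
real colored part. It excludes a lone sextet, for any $N$, through the
color element $(\zeta,\zeta^2,\zeta^4)$ with $\zeta$ of order 7. If the
colored part is ${\bf3}+{\bf3}$, then mod 2 every $\lambda^iV$ contains only
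doubled color weights, which is not true of $3\Delta$. There remain a single
triplet, or a colored part of dimension nine together with one doublet.

For these cases let $p_j$ be the trace on $V$ of the $j$th power of the
Cartan element. Let $s_2,s_3$ be its traces in the color triplet, $u$ its
quadratic trace in the weak doublet, and $y$ the coefficient of $Y$. With
$K=k_1/2$,
\[
p_2=k_3s_2+k_2u+Ky^2,\qquad p_3=l_1s_3+l_2\,ys_2+l_3\,yu+l_4\,y^3 .
\]
The condition in degree five reads
\begin{equation}
\tfrac65a\,p_5-b\,p_2p_3=6e_5
=\left(2s_3+ys_2-\tfrac29y^3\right)\left(\tfrac14y^2-\tfrac12u\right).
\label{five}
\end{equation}
Here $a\ne0$, because $p_2$ is definite and cannot divide $e_5$. No $p_j$
contains a monomial mixing color and isospin. The terms $s_3u$ and $ys_2u$
therefore give
\begin{equation}
b\,k_2l_1=1,\qquad k_2l_2+k_3l_3=k_2l_1/2 .\label{mix}
\end{equation}
The quartic and quintic traces in a triplet are $s_2^2/2$ and $5s_2s_3/6$.
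The traces of degrees $2,3,4,5$ in a sextet are $5,7,17,31$ times those in a
triplet.

Consider dimension nine. The term $s_2s_3$ gives $a/b=3$ for three
(anti)triplets, $3/2$ for ${\bf6}+{\bf3}$, and $6/5$ for
${\bf6}+{\bf3}^*$. Since $a\ne b$, the term $yu^2$ forces the doublet to
have $Y=0$. Hence $l_2=l_1/2\ne0$. For three (anti)triplets this contradicts
$\tr Y=0$. For a sextet of hypercharge $\eta$ the other multiplet has
$Y=-2\eta$, so $l_2=9\eta$, and the term $ys_2^2$ requires $a/b=6/5$. Then
$\eta=1/3$, $b=1/6$ and $K=2$. The term $y^2s_3$ becomes $4/5-2=1/2$, which
is false.

Consider next a single triplet of hypercharge $r$, with $N$ now arbitrary.
We have $k_3=l_1=1$ and $l_2=3r$. The terms $s_2s_3$ and $y^2s_3$ give
$a=b=1/k_2$ and
\begin{equation}
K=12r^2-k_2/2 .\label{K}
\end{equation}
As $K>0$, we have $r\ne1/6$, and so $l_3=3k_2(1/6-r)\ne0$. After
eliminating $p_5$ by Eq.~(\ref{five}), the condition in degree seven is
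\begin{equation}
e_5\,(q_0-b'p_2)=a'p_7+p_3Q,\qquad Q=c\,p_4+c'p_2^2 .
\end{equation}
On the left, the coefficients of $s_3u^2$ and $ys_2u^2$ are in the ratio
$2:1$, and so are those of $s_3s_2u$ and $ys_2^2u$. By Eq.~(\ref{mix}), the
coefficients of $u^2$, $s_2u$ and $s_2^2$ in $Q$ then obey
$Q_{uu}=k_2Q_{su}$ and $Q_{su}=k_2Q_{ss}$. Explicitly,
\[
c=2c',\qquad c'\Big[\sum m^4-\Big(\sum m^2\Big)^2\Big]=0,
\]
where $m$ runs over the positive eigenvalues of $2T_3$ on $V$, so that
$k_2=\sum m^2$.

If $c'=0$, the left side has no mixed monomials, which forces $q_0=b'p_2$
and $k_2=1$. If $c'\ne0$, there is just one $m$. In either case $V$ contains
a single weak multiplet, a doublet ($k_2=1$) or a triplet ($k_2=4$). Its
hypercharge is $\eta=1/6-r\ne0$. The terms $y^3s_2$ and $y^3u$ of
Eq.~(\ref{five}) give
\[
l_4=12r^3-3Kr-k_2/4=12\eta^3-3K\eta-1/9 .
\]
With Eq.~(\ref{K}) this reduces to $(4\eta-1)^2=k_2$. For $k_2=4$, both
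roots $\eta=3/4$ and $\eta=-1/4$ violate $K\ge3r^2+3\eta^2$. For $k_2=1$ we
get $\eta=1/2$, $r=-1/3$ and $K=5/6$, so all singlets are neutral.
Altogether:

\head{Result 2.} {\em A simple GUT with three families has the canonical
ratio unless $G=SU(N)$ with $N\ge12$. If $N\le11$, or if the only colored
multiplet in $V$ is one weak singlet (anti)triplet or (anti)sextet, then $V$
or $V^*$ is the {\bf 5} of $SU(5)$ plus neutral singlets.}

\section{Large GUTs}

We now show that this rigidity, and the alternative $8/3$ or $2/3$,
disappear at large $N$. It suffices to construct models with one family and
then take three copies of $R$.

Let $H=U(3)\times SU(2)$, where the {\bf 3} of $U(3)$ is
$({\bf3},{\bf1})_{1/6}$, and put ${\bf4}={\bf3}+\det^{-1}$. The Pati--Salam
form of a family~\cite{ps} gives
\[
\Delta=D_4D_2,\qquad D_4={\bf4}-{\bf4}^*,\qquad
D_2=\chi-{\det}-{\det}^{-1}.
\]
Write $\psi^bf(x)=f(x^b)$ for the Adams operations. If $y_1,y_2,y_3$ are the
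weights of ${\bf3}\otimes\det^{-1}$, then
\[
\theta_b\equiv\frac{\psi^bD_4}{D_4}
=\prod_{i=1}^3\left(y_i^{(b-1)/2}+y_i^{(b-3)/2}+\dots+y_i^{-(b-1)/2}\right),
\qquad\theta_2={\bf4}+{\bf4}^*.
\]
Put $S=V+V^*-2N$ and $A=V-V^*$. Given integers $\beta_b$, with $\beta_2=3$
and the others even, consider the virtual representation of $SU(N)$
\begin{equation}
R_1=\Big(\lambda^2-\psi^2-\tfrac12\sum_{b\ne2}\beta_b\psi^b
+\tfrac12\sum_b\beta_bb^3\Big)(V-N).\label{R1}
\end{equation}
Suppose $A=D_4g$ with $g$ self conjugate. Since
$\lambda^2f=(f^2-\psi^2f)/2$, we find
\begin{equation}
R_1-R_1^*=\Delta+\tfrac12D_4\,g\,[S-\Phi(g)],\qquad
\Phi(g)=\frac{\sum_b\beta_b\theta_b\psi^bg+2D_2}{g}-\sum_b\beta_bb^3 .
\label{model}
\end{equation}
The $SU(12)$ model of Ref.~\cite{anr} is the exact solution $S=\Phi(1)$ with
$b=2$ alone, and it is our starting point. Other functions $g$ change the
indices, but $\Phi(g)$ is then in general not a character. We shall
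approximate it by a character so well that the error in Eq.~(\ref{model})
can be cancelled by further $SU(N)$ multiplets. The tools are standard
general position arguments and commutative algebra.

\head{Notation.} Let $T$ be the complex maximal torus of $H$, and let $\cW$
be the group of order 24 generated by the Weyl group and inversion. Let
$\cO_\Z$ be the ring of self conjugate virtual characters. Then
$\cO=\cO_\Z\otimes\Q$ is the coordinate ring of $X=T/\cW$. Let $D$ bound the
dimensions of $X\times X$ and of the variety of tangent vectors of $X$, and
put $r=D+4$.

Let $P=\{2,3,5,7,11,13,17\}$. Choose an integer $n$ divisible by
\begin{itemize}
\item every integer whose Euler function is at most $10^4r$;
\item the orders of the finitely many $x\in T$ for which $x^b$ and $x^{b'}$
agree in $X$, for some $b\ne b'$ in $P\cup\{1\}$.
\end{itemize}
Let $Z=\{z\in T:z^n=1\}$, and use the same letter for its image in $X$. Put
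$a=n+1$. Then $\theta_a$ and $\theta_{a^2}$ have no zeros on $Z$.

Let $J_d\subset\cO$ be the ideal of functions which vanish to order at least
$d$ at every point of $Z\subset T$. It is stable under all $\psi^b$. Taylor
expansion at $Z$ in logarithmic coordinates splits $f\in\cO$ into
homogeneous components $f^{(d)}\in\Gamma_d$, on which $\psi^a$ acts as
$a^d$. The graded ring $\Gamma=\bigoplus\Gamma_d$ is finitely generated. Its
spectrum is a disjoint union of cones, whose vertices we identify with $Z$.

A {\em probe} $\xi$ on $X$, or on ${\rm Spec}\,\Gamma$, is either a pair of
distinct points not both in $Z$, or a nonzero tangent vector at a point
outside $Z$. We write $\xi(f)$ for the difference of the two values of $f$,
or for its derivative. A set of functions {\em detects} $\xi$ if
$\xi(f)\ne0$ for one of them. A finite subscheme containing no probe is
either a reduced point or supported in $Z$. We use two observations.

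\head{(A)} {\em Let $E\subset E'$ be a finite extension of Noetherian rings,
and $I$ an ideal of $E'$. If each geometric fibre is a reduced point or is
supported in the zero set of $I$, then $E$ contains a power of $I$.}

Indeed, by Nakayama's lemma $E'/E$ is supported on the zero set of
$\mathfrak a=E\cap I$, so $\mathfrak a^iE'\subset E$ for some $i$. A fibre
which meets the zero set of $I$ lies in it. Thus $\mathfrak aE'$ and $I$
have the same radical, and the claim follows.

\head{(B)} {\em Let $\xi$ be a probe on $X$ with points $x\notin Z$ and $x'$
($x'=x$ for a tangent vector). There are $r$ primes $j$ with the following
properties. The $j$th power map takes $\xi$ to a probe, $x^j\notin Z$, and
$\theta_j(x)\ne0$. Moreover, the sets}
\[
\Omega_j=\{x^{bj},\,x'^{\,bj}:\ b\in P\cup\{1,a,a^2\}\}\setminus Z
\]
{\em are pairwise disjoint in $X$. One finite set of primes serves all
probes.}

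For all large primes $j$, the power map preserves the stabilizer of $x$ in
$\cW$, keeps distinct orbits $x,x'$ distinct, and keeps the points in
question outside $Z$. Also $\theta_j(x)\neq0$. This gives the first
properties. For $y\notin Z$, Dirichlet's theorem shows that the primes for
which $y^j$ equals a given point of $X$ have density less than $24/(10^4r)$.
Each $\Omega_j$ has at most 20 points and $20\cdot20r\cdot24<10^4r$, so the
primes can be chosen one after another. The conditions are constructible in
$\xi$, and a countable cover of a complex variety by constructible sets has
a finite subcover.

\head{Step 1: the coefficients.} Introduce parameters $t,\tau,\mu$. Let $b$
run over $P\cup\{a,a^2\}$, with
\[
\beta_2=3,\qquad\beta_a=t\mu,\qquad\beta_b=4\ \mbox{ otherwise.}
\]
Let $S_0$ be $\Phi(1)$ at $t=0$. Its nonzero weights have nonnegative
multiplicities and include the weights of ${\bf3}$, ${\bf3}^*$ and $\chi$.
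Hence $S_0(z)<0$ for $1\ne z\in Z$. The weights are roots of a monic
polynomial whose coefficients are integer combinations of finitely many
$\lambda^iS_0$. So $\cO_\Z$ is finite over the ring $B_0$ which these
generate.

If $g=1$ on $Z$ and $d\geq1$, then $\Phi(g)^{(d)}$ equals $L_dg^{(d)}$ plus
terms which depend only on lower components of $g$, where
\[
(L_dh)_z=\sum_b\beta_b\theta_b(z)\,(b^dh_{z^b}-h_z)-2D_2(z)h_z .
\]
Regard $L_d$ as a matrix indexed by $Z\subset T$. Its determinant is an
exponential sum in $d$, with positive bases and a bounded number of terms.
The leading term comes from $b=a^2$ and has a real nonzero coefficient. By
Descartes' rule there is a $\nu$ such that, for any complex parameters,
$L_d$ is singular for at most $\nu$ values of $d$.

Each probe on ${\rm Spec}\,\Gamma$ is detected by infinitely many
$\Gamma_d$, because $\bigoplus_{d\ge i}\Gamma_d$ is the unit ideal away from
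the vertices. Let $D'$ be the dimension of the variety of these probes. By
the Noetherian property there is a $d_1$ such that each of them is detected
by at least $D'+4+\nu$ of the spaces $\Gamma_1,\dots,\Gamma_{d_1}$.

\head{Step 2: the leading term.} We shall make $V$ asymptotic to a multiple
of a fixed representation. Let $u_i$ be the weights of {\bf 3}. The product
\[
\rho=\prod_{i<j}\frac{u_i^n-u_j^n}{u_i-u_j}\cdot
\sum_{j=0}^{n-1}3^{n-1-j}(u_1+u_2+u_3)^j\cdot
\frac{w^n-w^{-n}}{w-w^{-1}}\cdot(2+\chi)
\]
is a true character, and it vanishes on $Z\setminus\{1\}$.

Let $W$ be a sum of the trivial representation and copies of the color
octet, the weak triplet and $\det+\det^{-1}$. Its indices can have any
prescribed positive rational ratio. Let $W'$ be a self conjugate
representation, and let $U$ be $W^{\otimes i}\rho\rho^*W'$ minus its
dimension. Index divided by dimension is additive under tensor products. So
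for large $i$ the indices of $U$ are as close as we wish to the prescribed
ratio. Also, $U$ is constant on $Z\setminus\{1\}$.

Choose $W'$ so large that the elements $\sigma+\sigma^*-2\dim\sigma$, for
irreducible $\sigma$ in $U$, span $J_1/J_{d_1+1}$. This allows us to
{\em enlarge} $U$ without changing it mod $J_{d_1+1}$. We add any finite
list of irreducibles with small positive rational coefficients, and
compensate with the old ones, whose coefficients stay positive.

\head{Step 3: near $Z$.} For $v\in\Gamma_1\oplus\dots\oplus\Gamma_{d_1}$,
define the Taylor series of $g$ by $g^{(0)}=1$ and
\begin{equation}
\theta_a\,\psi^ag/g=\theta_a+tv+t\tau\,(U-U^{(0)}).\label{jets}
\end{equation}
In degree $d$ this determines $(a^d-1)g^{(d)}$. The solution is polynomial
in $t,\tau,v$, and it equals 1 at $t=0$. For $t\ne0$, the map from $v$ to
$(g^{(1)},\dots,g^{(d_1)})$ is a triangular automorphism.

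Fix a probe on ${\rm Spec}\,\Gamma$, and parameters with $t\neq0$. The
components $\Phi(g)^{(d)}$ for which $L_d$ is invertible can serve as
independent coordinates on the space of $v$. So the $v$ for which no
component with $1\le d\le d_1$ detects the probe have codimension at least
$D'+4$. Probes and parameters together have dimension $D'+3$. Hence there is
a rational $v$ for which these components detect all probes, whenever
$t\ne0$. We fix such a $v$.

In particular these components have no common zero outside the vertices.
Therefore $\Gamma[t^{\pm1},\tau,\mu]$ is finite over the
$\Q[t^{\pm1},\tau,\mu]$-algebra which they generate. By (A), that algebra
contains $\Gamma_d$ for all $d\ge c$, for some $c>d_1$. Increase $c$ so that
$J_c\subset J_1^2$.

Modulo any $J_i$, a component of a function is obtained by applying a
polynomial in $\psi^a$ to it. We conclude the following.

\head{(C)} {\em Suppose $S$ has the components $\Phi(g)^{(d)}$ in degrees
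$1,\dots,d_1$, and $t$ is invertible. Then the algebra generated by the
$\psi^jS$ over the parameters contains $J_c$ modulo $J_i$, for every $i$.}

\medskip
Now enlarge $U$ so that its irreducibles span $J_1/J_c$. From here on $U$ is
fixed mod $J_c$. Choose $U_0\in\cO$ congruent to $U^{(0)}$ mod $J_c$.

\head{Step 4: away from $Z$.} Lift the solution of Eq.~(\ref{jets}) mod
$J_c$ to an element of $1+t\cO[t,\tau]$. Take a finite dimensional space
$\cG\subset J_c$ which maps onto the first order neighborhoods of any $20r$
points of $X\setminus Z$. Add $th$ to the lift, with $h\in\cG$, and call the
result $g$. Put
\begin{equation}
\hat S=\Phi(g)+t^2\mu\tau\,U_0 .
\end{equation}
By Eq.~(\ref{jets}), $\hat S$ is polynomial in the parameters mod $J_c$, and
its $\mu$ dependent part there is
\begin{equation}
t\mu\,(\theta_a-a^3+tv)+t^2\mu\tau\,U.\label{top}
\end{equation}

Fix a probe $\xi$ on $X$, and parameters with $t\ne0$. Let $j$ be one of the
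primes in (B), and put $y=x^j$. The points $y$ and $y^b$, $b\in P$, are
distinct in $X$. At most three $b\in P$ have $\theta_b(y)=0$. At most one
has $y^b\in Z$, and at most two have $y^b=y^a$ or $y^{a^2}$. So for some
$b\in P$, the numerator of $\Phi(g)$ at $y$ depends on the free value
$g(y^b)$.

It follows that $\xi(\psi^j\hat S)$, as a function of $h$, has a pole along
$g(y)=0$. This pole is simple for a pair of points and double for a tangent
vector. Thus $\xi(\psi^j\hat S)=0$ is a nontrivial equation. By (B), the $r$
equations involve disjoint sets of independent variables, so they impose
codimension at least $r>D+3$. The $r$ equations $g(x^j)=0$ do the same.

We can therefore fix a rational $h$ with two properties. First, for $t\ne0$
the $\psi^j\hat S$ detect every probe at which their denominators do not
vanish. Second, the $\theta_j\psi^jg$ have no common zero; here we also use
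that $g=1$ on $Z$ and at $t=0$. The second property gives an identity
\begin{equation}
1=\sum_jf_j\,\theta_j\psi^jg,\qquad f_j\in\cO[t,\tau].\label{unit}
\end{equation}

In $\hat\cO=\cO[\tau,\mu][[t]]$ all the $\psi^jg$ are units. Let $\hat E$ be
the closed subalgebra generated by the parameters and the $\psi^j\hat S$.
Since $\hat S\equiv S_0$ mod $t$, the ring $\hat E$ is Noetherian, and
$\hat\cO$ is generated as an $\hat E$-module by finitely many elements of
$\cO$. After inverting $t$, the geometric fibres are thus subschemes of $X$
which contain no probe. By (A) and (C),
$J_c\hat\cO\subset\hat E[1/t]$. Finite generation then gives an integer $e$
with
\begin{equation}
t^eJ_c\hat\cO\subset\hat E.\label{hat}
\end{equation}

\head{Step 5: a polynomial family.} Set $\tau=t^{e+2}$ and $\mu=t^m$. Take
$m$ larger than $e+2$, and larger than the degrees in $t$ of $g$ and of the
$\mu$ independent part of $\hat S$ mod $J_c$. Put $\ell=m+e+4$. By
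Eq.~(\ref{top}) there is a polynomial $S\in\cO[t]$ with
\begin{equation}
S\equiv\hat S\ \bmod\ t^{e+2}J_c[[t]],\qquad
S=t^\ell U+\mbox{lower powers of }t.\label{S}
\end{equation}
Enlarge $U$ once more, keeping its class mod $J_c$. We require it to contain
{\bf 3}, $\chi$, and every nontrivial irreducible which occurs in the lower
terms of $S$, in $\cG$, or in $D_4g$. We also require the weights of these
irreducibles to lie in the interior of its weight polytope.

Then add $t^{e+2}h'$ to $S$, with $h'\in\cG$ generic and rational. For each
probe and each $t\ne0$, (B) gives $r$ independent linear conditions on $h'$.
So the $\psi^jS$ now detect all probes for all $t\ne0$. Let $E$ be the
$\Q[t]$-algebra which they generate.

We claim that $\cO[t^{\pm1}]$ is finite over $E[1/t]$. Otherwise some
valuation is nonnegative on $E[1/t]$ and negative on a weight. The weights
of $S$ of least valuation lie on the boundary of the polytope, where the
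coefficients are positive multiples of $t^\ell$. Divide $\psi^jS$ by
$t^\ell$ and by the $j$th power of one such weight, and pass to the residue
field. This gives $\sum_im_i\zeta_i^j=0$ for all $j\ge1$, with $m_i>0$ and
$\zeta_i\ne0$, which a Vandermonde determinant rules out. Now (A) and (C)
give
\begin{equation}
J_c[t^{\pm1}]\subset E[1/t].\label{gen}
\end{equation}

We also need information at $t=0$. Let $x\in J_c$, and consider the module
$\mathcal M=\cO[t]/(E+t^{e+2}J_c[t])$. By Eqs.~(\ref{hat}) and (\ref{S}),
the class of $t^ex$ lies in $t^i\mathcal M$ for all $i$. Since $\cO/J_c$ is
finite dimensional, $t^{e+2}\mathcal M$ is finitely generated over $\Q[t]$.
By Krull's theorem the class is killed by an element of $1+t\Q[t]$. Hence
\begin{equation}
t^ex\in E+t^{e+1}J_c[t].\label{zero}
\end{equation}

\head{Step 6: integer multiplicities.} Put $J=J_c\cap\cO_\Z$, and choose
generators $x_i$ of $J$ over $B_0$. The finiteness just proved,
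Eq.~(\ref{gen}), and Eq.~(\ref{zero}) for the $x_i$ all follow from finitely
many identities with rational coefficients. Let $M$ be a multiple of $4n$
and of all the denominators which occur, here and below. Let $t$ be a large
power of $M$, and define
\[
V=\tfrac12(S+D_4g)+N .
\]
This is an integral character, because $V_0=(S_0+D_4)/2$ is one. By
Eq.~(\ref{S}), all its nontrivial irreducibles have positive multiplicity.
We choose the integer $N$ so that the same holds for the trivial one. Then
$V$ is a faithful representation of dimension $N$. It lies in $SU(N)$,
because $V-V^*=D_4g$ vanishes to third order at the identity. As
$t\to\infty$, the ratio of its indices tends to that of $U$.

Let $B\subset\cO_\Z$ be the ring generated by the $\lambda^i(V+V^*)$. Its
elements are restrictions of self conjugate virtual representations of
$SU(N)$, and it contains all $\psi^jS$. The ring $\cO_\Z$ is finite over it.

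By Eq.~(\ref{gen}), the $B$-module $\mathcal Q=J/(B\cap J)$ is killed by a
power of $M$. The generators $\lambda^iS_0$ of $B_0$ are congruent to
$\lambda^iS$ mod $M$. So the $x_i$ generate $\mathcal Q/M\mathcal Q$, and
hence $\mathcal Q$. Equation~(\ref{zero}) now gives
\[
Mt^e\mathcal Q\subset t^{e+1}\mathcal Q\subset M\cdot Mt^e\mathcal Q .
\]
Thus $Mt^e\mathcal Q=0$, and
\begin{equation}
t^{e+1}J\subset B.\label{cond}
\end{equation}

It remains to treat $U_0$. The ring $B$ contains two elements which vanish
on $Z\setminus\{1\}$. One is Bott's class~\cite{bott}
$\prod(1+\zeta+\dots+\zeta^{n-1})$, where $\zeta$ runs over the weights of
$V+V^*$. Its value at the identity is $n^{2N}$. The other is
$\prod_{1\neq z\in Z}(S-S(z))$, which has integer coefficients by Galois
invariance. Its value at the identity is $\varphi(t)$, for a fixed
polynomial $\varphi$ with $\varphi(0)=\prod(-S_0(z))\ne0$.

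For our $t$, the ratio $\varphi(t)/\varphi(0)$ is an integer congruent to 1
mod $n$. So an integer combination $\epsilon$ of the two elements has
$\epsilon(1)=\varphi(0)$. Modulo $J_c$, the function
$(1-(\epsilon/\varphi(0))^c)^c$ is 0 at the identity and 1 at the other
points of $Z$, and it is therefore proportional to $U_0$. Hence a fixed
nonzero integer multiple of $U_0$, independent of $t$, lies in $B+J$. By
Eq.~(\ref{cond}), $t^\ell U_0/4\in B$.

\head{Step 7: the fermions.} By Eq.~(\ref{S}),
\[
g\,[S-\Phi(g)]=t^{e+2}f+t^\ell U_0\,g,\qquad f\in J_c[t].
\]
With the $f_j$ of Eq.~(\ref{unit}), put
\[
R_2=\sum_j\tfrac14t^{e+2}ff_j\,\psi^jV+\tfrac14t^\ell U_0\,V .
\]
By Step 6 all the coefficients lie in $B$. So $R_2$ is the restriction of a
virtual representation of $SU(N)$, and
$R_2-R_2^*=\frac14D_4g\,[S-\Phi(g)]$. By Eq.~(\ref{model}), $R=R_1-2R_2$
satisfies $R-R^*=\Delta$. Replacing each negative term $-\sigma$ by
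$+\sigma^*$ turns $R$ into a true representation of $SU(N)$ with the same
chirality.

The cubic anomaly of $R$ restricts on $H$ to a multiple of $p_3(V)$, which
is nonzero since $g(1)=1$. This restriction is also the anomaly of $F$,
which vanishes. So $R$ is anomaly free.

Finally, the self conjugate remainder $R-F$ admits a mass term provided
each pseudoreal irreducible occurs an even number of times. Mod 2 and up to
conjugate pairs, Eq.~(\ref{R1}) gives $R\equiv\lambda^2V_0+\psi^2V_0$. The
half integer isospin part of this is
$\chi\,(V_0-\chi)\equiv\chi\,({\bf3}^*+\det^{-1})$, which contains no
pseudoreal irreducible. This completes the proof of the following.

\head{Result 3.} {\em The ratios $k_1:k_2:k_3$ of anomaly free $SU(N)$ GUTs
with exactly three families are dense among all positive ratios.
Equivalently, their values of $(\sin^2\theta_W,\,{\cal E}/{\cal N})$ are
dense in $(0,1)\times(0,\infty)$.}

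\section{String-GUTs}

Consider now a string vacuum whose massless fermions form a simple GUT with
three families. By Result 2 we need only examine $SU(N)$ with $N\ge12$. By
fact (i) and Result 1 the level is one. By fact (ii) and anomaly
cancellation, the chiral part of $R$ is $m[\Lambda^2V+(N-4)V^*]$ for some
integer $m$.

One could now appeal to the classification in Ref.~\cite{anr}, but there is
a short direct argument. With $S$ and $A$ as before, Eq.~(\ref{chi}) becomes
\begin{equation}
m\,[(S+8)A-\psi^2A]=6\Delta .
\end{equation}
On $SU(3)\times SU(2)$ write $A=\delta\,g$, where $g$ is an integer
polynomial in ${\bf3}$, ${\bf3}^*$ and $\chi$. Since
$\psi^2\delta=\delta\,({\bf3}+{\bf3}^*+2)$, we can cancel $\delta$. We then
evaluate at the color element ${\rm diag}(-1,-1,1)$, where
${\bf3}+{\bf3}^*+2=0$. This leaves an identity in $\Z[\chi]$,
\begin{equation}
m\,(S+8)\,g=6\,(\chi-2).
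\end{equation}
At $\chi=2$ we have $S+8=8-4n_-$, where $n_-$ counts the eigenvalues $-1$ of
the color element on $V$. This number is even, so $8-4n_-$ cannot divide 6.
The factor $S+8$ is therefore not constant. It must be a multiple of
$\chi-2$, and so $n_-=2$.

The $SU(3)$ representation with Dynkin labels $(p,q)$ contains one $SU(2)$
multiplet of dimension $i+j+1$ for each $0\le i\le p$, $0\le j\le q$. Its
contribution to $n_-$ is the total dimension of the even dimensional ones.
So $n_-=2$ leaves room for only one colored multiplet in $V$, a weak singlet
which is an (anti)triplet or an (anti)sextet. The last part of Result 2
applies, and we arrive at:

\head{Result 4.} {\em Let the SM be embedded in a simple factor of the gauge
group of a four dimensional perturbative heterotic vacuum, with three
families and no other chiral fermions charged under the SM. Then}
\[
\kappa_1:\kappa_2:\kappa_3=\tfrac53:1:1,\qquad
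\sin^2\theta_W=\tfrac38,\qquad{\cal E}/{\cal N}=\tfrac83
\]
{\em at tree level. If the factor is $SU(N)$, the embedding is that of Georgi
and Glashow.}

\section{Final Remarks}

Table 1 collects the results. In field theory, simplicity of the group and
the observed chirality exclude no open range of level ratios. In particular,
the alternative ${\cal E}/{\cal N}=8/3$ or $2/3$, found in Ref.~\cite{anr}
for $N\le37$, does not extend to all $N$. In the heterotic string the same
two assumptions fix the ratio, and none of the non canonical models of
Ref.~\cite{anr} or of Section 3 can be realized as a four dimensional gauge
theory.

Result 3 is an existence theorem. We have not estimated the smallest $N$
with a new value of ${\cal E}/{\cal N}$, nor shown that every rational ratio
is attained exactly. Our models have very large matter content, and we make
no claim about their scalar sectors or their perturbativity.

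Result 4 concerns simple groups which are present in four dimensions. It
does not cover the product groups listed in Ref.~\cite{pp}, flipped
hypercharge, mirror fermions, direct compactification to the SM, or non
perturbative vacua.

\head{Concluding remark}: a perturbative heterotic string-GUT with three
families, no chiral exotics and a non canonical ratio of levels must spread
the SM over more than one gauge factor.

\begin{table}[ht]
\begin{center}
\begin{tabular}{||l|c|c|c||}
\hline
Group & $k_1:k_2:k_3$ & ${\cal E}/{\cal N}$ & Heterotic\\ \hline\hline
$SO(10)$, $E_6$, $SU(N\le11)$ & $5/3:1:1$ & $8/3$ & not excluded\\ \hline
$SU(8m+4)$~\cite{anr} & $\frac{4m+2}{3}-j:j:2m+1$ & $2/3$ & excluded\\ \hline
$SU(N)$, all $N$ & dense & dense & only $5/3:1:1$\\ \hline
\end{tabular}
\caption{Level ratios of simple GUTs with three families. In the second row
$j=1$ with $m\ge1$, or $j=3$ with $m\ge3$. The density in the last row is
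Result 3, and the exclusions in the last column are Result 4.}
\end{center}
\end{table}

\end{document}
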